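\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cutrk}{\operatorname{cutrk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pwd}{\operatorname{pwd}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{que}{Question}

\title[Obstructions for Bounded Linear Rank-Width]{A Single-Exponential Bound on the Size of
Obstructions for Bounded Linear Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, over an arbitrary field, every forbidden pivot-minor for $\sigma$-symmetric graphs
of linear rank-width at most $p$ has fewer than $2^{14p+18}$ vertices. The same bound follows for
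the forbidden vertex-minors of ordinary graphs. Earlier bounds were doubly exponential and required
a fixed finite field. The new one is optimal up to the constant in the exponent, and it settles two
questions of Kant\'e and Kwon. It also holds for the forbidden minors of matroids of path-width at
most $p$, with no assumption of representability. In particular there are finitely many of them,
which answers a question of Kant\'e, Kim, Kwon, and Oum. As a corollary, Lagergren's bound
$2^{O(p^4)}$ on the size of forbidden minors for graphs of path-width at most $p$ improves to the
optimal $2^{O(p)}$.

The proof uses submodularity only. We show that a connectivity function whose ground set is
exponentially large in its linear width has a well-connected set of elements that can be merged
into one without decreasing the width.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

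Linear rank-width is the path-like version of the rank-width of Oum and Seymour~\cite{OumS06}. One
orders the vertices of a graph, and measures the cut after each initial segment by the rank of the
corresponding submatrix of the adjacency matrix. Neither parameter increases under vertex-minors or
pivot-minors. The graphs of width at most $p$ are therefore described by their \emph{obstructions},
the minimal graphs of width larger than $p$.

For the tree-like parameters, obstructions are known to have at most single-exponential size.
Geelen, Gerards, Robertson, and Whittle~\cite{GGRW03} proved the bound $(6^{p+1}-1)/5$ for the
branch-width of arbitrary matroids. Oum~\cite{Oum05} proved it for rank-width, and Kant\'e and
Rao~\cite{KanteR13} extended it to \emph{$\sigma$-symmetric $\bF^*$-graphs}. These are graphs with
edge labels in a field $\bF$, and they include those with a symmetric or skew-symmetric adjacency
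matrix.

Much less was known for linear rank-width. The number of obstructions is finite by a
well-quasi-ordering theorem of Oum~\cite{Oum08}, and Adler, Farley, and Proskurowski~\cite{AFP14}
determined them for $p=1$. Jeong, Kwon, and Oum~\cite{JKO14} constructed vertex-minor obstructions
with $2\cdot 3^p$ vertices and asked for an explicit upper bound. In the preprint~\cite{KK14},
Kant\'e and Kwon gave the bound $c^{c^{O(p)}}$ for $\sigma$-symmetric $\bF^*$-graphs over a finite
field of order $c$. Later, Kant\'e, Kim, Kwon, and Oum~\cite{KKKO23} published a proof of the bound
$2^{2^{O(p^2)}}$ for ordinary graphs. To our knowledge, a single-exponential bound was available
only for distance-hereditary obstructions, which have $O(3^p)$ vertices~\cite{KK18,KKKO23}. The
paper~\cite{KK14} ends with the following two problems.

\begin{que}[\cite{KK14}]\label{que:main}
Is there a bound on the size of the obstructions that is independent of the field? Is a doubly
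exponential dependence on $p$ necessary?
\end{que}

Our main theorem answers both.

\begin{thm}[Main Theorem]\label{thm:main}
Let $p\ge 0$ be an integer, let $\bF$ be any field, and let $\sigma$ be a sesqui-morphism on $\bF$.
Every pivot-minor obstruction for $\sigma$-symmetric $\bF^*$-graphs of linear rank-width at most
$p$ has fewer than $2^{14p+18}$ vertices.
\end{thm}

For every $\bF$, every $\sigma$ and every $p\ge1$ there is such an obstruction with at least
$3^{p-1}$ vertices (Proposition~\ref{prop:lower}). Thus the largest one has $2^{\Theta(p)}$
vertices, uniformly over all fields. For ordinary graphs, a vertex-minor obstruction is also a
pivot-minor obstruction. Combining Theorem~\ref{thm:main} with the $2^{\Omega(3^p)}$ pairwise
locally non-equivalent obstructions of~\cite{JKO14}, we obtain the following.

\begin{cor}\label{cor:vertex}
Every vertex-minor obstruction for linear rank-width at most $p$ has fewer than $2^{14p+18}$
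vertices. Up to local equivalence and isomorphism, the number of these obstructions is
$2^{2^{\Theta(p)}}$.
\end{cor}

Our second result concerns the path-width of matroids. For obstructions representable over a finite
field of order $c$, the bounds of~\cite{KK14} and~\cite{KKKO23} are $c^{c^{O(p)}}$ and
$2^{c^{O(p^2)}}$, respectively. Without representability, it was left open in~\cite{KKKO23} whether
the number of obstructions is finite; see Kalampakas~\cite{Kal26} for recent work on the case
$p=2$. Well-quasi-ordering does not help here, since matroids of bounded path-width contain infinite
antichains~\cite{GGW02}.

\begin{thm}\label{thm:matroid}
Let $p\ge0$ be an integer. Every minor obstruction for matroids of path-width at most $p$,
representable or not, has fewer than $2^{14p+18}$ elements. In particular, there are finitely many
such obstructions up to isomorphism.
\end{thm}

Lagergren~\cite{Lagergren98} proved that the minor obstructions for graphs of path-width at most
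$p$ have $2^{O(p^4)}$ edges, and some of them are trees with $(5\cdot3^p-1)/2$
vertices~\cite{TUK94}. Theorem~\ref{thm:matroid} and a construction of Kashyap~\cite{Kashyap08}
give the right order of the exponent.

\begin{cor}\label{cor:graph}
Every minor obstruction for graphs of path-width at most $p$ has at most $2^{14p+32}$ vertices and
at most $2^{14p+32}$ edges.
\end{cor}

\medskip

The proofs in~\cite{KK14,KKKO23} follow Lagergren's method. They attach finitely many types to the
cuts of a layout and look for a repetition, and it is the number of types that depends on the field.
We use no types. The argument applies to any integer-valued symmetric submodular function $f$, and
it has three steps.

\begin{enumerate}
\item We define the \emph{height} of a set, a hereditary form of linear width. We choose a set $Z$
whose size is largest after an exponential discount for $f(Z)$ and for the height of $Z$.
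\item We split $Z$ into four parts with the same connectivity as $Z$. We show that a layout which
treats the first part as a single element can be turned into an ordinary layout, in which $Z$ is
consecutive, without increasing the width.
\item In an obstruction, removing one element of the first part in a suitable way yields a layout
of width at most $p$ which treats that part as a single element. This is a contradiction.
\end{enumerate}

Several ingredients come from earlier work. Moving a well-connected set to one side of a cut is the
idea behind the titanic sets of Robertson and Seymour~\cite{RS91}. Step (3) adapts the use of such
sets, and of the Bixby--Coullard inequality, in~\cite{GGRW03} and~\cite{Oum05}. Uncrossing a layout
with a minimum cut is the usual way to obtain linked layouts~\cite{GGW02,Nagamochi12}, and the
induction on the minimum cut value in Lemma~\ref{lem:short} is related to Lagergren's counting
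argument~\cite{Lagergren98}. As far as we know, the height, the choice of $Z$, and step (2) are new.

Section~\ref{sec:prelim} contains the definitions and some standard facts. Steps (1) and (2) are
carried out in Section~\ref{sec:merge}. Section~\ref{sec:lrw} contains step (3) and the proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:matroid} we treat the path-width of matroids and graphs,
and we prove the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Definitions}
All ground sets are finite. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. For
$A\subseteq B$, we let $[A,B]:=\{X\mid A\subseteq X\subseteq B\}$.

A \emph{connectivity function} on $V$ is a function $f:2^V\to\mathbb{Z}$ with $f(\emptyset)=0$ that
is symmetric, meaning $f(X)=f(V\setminus X)$, and submodular, meaning
\begin{equation}\label{eq:sub}
f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)
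\end{equation}
for all $X,Y\subseteq V$. Such a function is non-negative. Applying \eqref{eq:sub} to $X$ and
$V\setminus Y$ gives
\begin{equation}\label{eq:posi}
f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X).
\end{equation}

\subsection{Matrices}
We denote by $M[X,Y]$ the submatrix of $M$ with rows $X$ and columns $Y$. Over every field, the rank
of submatrices satisfies the following inequality (see~\cite{Murota00,OumS06}):
\begin{multline}\label{eq:rank}
\rk M[X_1,Y_1]+\rk M[X_2,Y_2]\\
\ge \rk M[X_1\cap X_2,Y_1\cup Y_2]+\rk M[X_1\cup X_2,Y_1\cap Y_2].
\end{multline}

\subsection{Linear Width}
Let $f$ be a connectivity function on $V$. A \emph{chain from $A$ to $B$} is a sequence
$A=X_0\subseteq X_1\subseteq\cdots\subseteq X_r=B$ of subsets of $V$ in which every difference
$X_i\setminus X_{i-1}$ has at most one element. Its \emph{width} is $\max_i f(X_i)$. The
\emph{linear width} of $f$ is the minimum width of a chain from $\emptyset$ to $V$. Apart from
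repeated members, such a chain lists the initial segments of a linear layout of $V$, so this is the
usual notion.

For a nonempty set $T\subseteq V$, a \emph{$T$-chain} is a sequence
$\emptyset=X_0\subseteq\cdots\subseteq X_r=V$ in which one difference equals $T$ and every other
difference has at most one element. Its width is again $\max_i f(X_i)$.

\begin{lem}\label{lem:project}
Suppose that there is a chain from $A$ to $B$ of width at most $q$. The sets minimizing $f$ on
$[A,B]$ are closed under union and intersection. If $A'\subseteq B'$ are two of them, then there are
chains of width at most $q$ from $A$ to $A'$, from $A'$ to $B'$, and from $B'$ to $B$.
\end{lem}

\begin{proof}
Let $C$ be a minimizer and let $X\in[A,B]$. Both $f(X\cap C)$ and $f(X\cup C)$ are at least $f(C)$,
so by \eqref{eq:sub} both are at most $f(X)$. This proves the first assertion. It also shows that,
if $(X_i)$ is the given chain, then the chains $(X_i\cap A')$, $((X_i\cup A')\cap B')$ and
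$(X_i\cup B')$ have width at most $q$.
\end{proof}

\subsection{$\sigma$-Symmetric $\bF^*$-Graphs and Pivot Complementations}
We use the definitions of~\cite{KanteR13,KK14}. A \emph{sesqui-morphism} on a field $\bF$ is an
involution $\sigma:\bF\to\bF$ such that $a\mapsto\sigma(a)/\sigma(1)$ is a field automorphism. A
\emph{$\sigma$-symmetric $\bF^*$-graph} $G$ with vertex set $V_G$ is given by a $(V_G,V_G)$-matrix
$M_G$ over $\bF$ with zero diagonal and with $M_G[x,y]=\sigma(M_G[y,x])$ for all $x,y$. Two vertices
$x,y$ are adjacent if $M_G[x,y]\ne0$. Ordinary graphs are the case of the binary field.

Write $M:=M_G$. We have $\rk M[X,Y]=\rk M[Y,X]$ for all $X,Y\subseteq V_G$, because the two matrices
differ by a transposition, a field automorphism and a nonzero scalar. Together with
\eqref{eq:rank}, this shows that
\[
\cutrk_G(X):=\rk M[X,V_G\setminus X]
\]
is a connectivity function. Its linear width is the \emph{linear rank-width} of $G$.

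For adjacent $x$ and $y$, the \emph{pivot complementation} $G\wedge xy$ is the graph whose matrix
$M'$ has zero diagonal and satisfies, for distinct $s,t\in V_G\setminus\{x,y\}$,
\begin{gather*}
M'[s,t]=M[s,t]-\frac{M[s,x]M[y,t]}{M[y,x]}-\frac{M[s,y]M[x,t]}{M[x,y]},\\
M'[x,t]=\frac{M[y,t]}{M[y,x]},\qquad M'[s,y]=\frac{M[s,x]}{M[y,x]},\qquad
M'[x,y]=-\frac{1}{M[y,x]},\\
M'[y,t]=\frac{\sigma(1)M[x,t]}{M[x,y]},\qquad M'[s,x]=\frac{\sigma(1)M[s,y]}{M[x,y]},\qquad
M'[y,x]=-\frac{\sigma(1)^2}{M[x,y]}.
\end{gather*}
We recall the proof of the next lemma, to make clear that the field may be infinite.

\begin{lem}[\cite{KanteR13}]\label{lem:pivot}
The graph $G\wedge xy$ is $\sigma$-symmetric, and $\cutrk_{G\wedge xy}=\cutrk_G$.
\end{lem}

\begin{proof}
The first assertion follows by substitution, since $\sigma$ is an additive involution and
$\sigma(ab/c)=\sigma(a)\sigma(b)/\sigma(c)$. For the second, write $M$ in blocks, with $A$ indexed
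by $\{x,y\}$, and let
\[
M=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad
L:=\begin{pmatrix}A^{-1}&0\\-CA^{-1}&I\end{pmatrix},\quad
N:=\begin{pmatrix}A^{-1}&A^{-1}B\\-CA^{-1}&D-CA^{-1}B\end{pmatrix}.
\]
Each vertex indexes two columns of $(I\ M)$, and the columns indexed by $V_G\setminus X$ have rank
$|V_G\setminus X|+\rk M[X,V_G\setminus X]$. The matrix $L$ is invertible, and $L\cdot(I\ M)$ becomes
$(I\ N)$ when the two columns of $x$ and the two columns of $y$ are exchanged. Hence
$\rk N[X,V_G\setminus X]=\rk M[X,V_G\setminus X]$. Off the diagonal, $M'$ is obtained from $N$ by
nonzero scalings of rows and columns.
\end{proof}

A \emph{pivot-minor} of $G$ is obtained by pivot complementations and vertex deletions. It is
\emph{proper} if it has fewer vertices than $G$. We call $G$ a \emph{pivot-minor obstruction} for
linear rank-width at most $p$ if its linear rank-width exceeds $p$ and that of every proper
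pivot-minor is at most $p$. Obstructions for the other containment relations are defined in the same
way. For vertex-minors of ordinary graphs we refer to~\cite{Oum05}; we only use that every
pivot-minor is a vertex-minor.

\section{Merging a Set in a Large Connectivity Function}\label{sec:merge}

Let $f$ be a connectivity function on $V$. We call a nonempty set $T\subseteq V$ \emph{solid} if
$f(W)\ge f(T)$ for every $W\subseteq T$ with $4|W|\ge|T|-1$. The goal of this section is the
following theorem.

\begin{thm}\label{thm:merge}
Let $f$ be a connectivity function on $V$ of linear width $k$. If $|V|\ge2^{14k+4}$, then there is a
solid set $T$ with $|T|\ge3$ such that every $T$-chain has width at least $k$.
\end{thm}

Throughout the section, $f$, $V$ and $k$ are as in the theorem.

\subsection{Choosing an Extremal Set}

\begin{defn}\label{defn:height}
The \emph{height} $\hgt(Z)$ of a set $Z\subseteq V$ is the least integer $h\ge0$ for which there is
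a chain from $\emptyset$ to $Z$ such that
\[
f(W\cap U)\le f(W)+h\quad\text{and}\quad f(W\setminus U)\le f(W)+h
\]
for every member $U$ of the chain and every $W\subseteq Z$.
\end{defn}

If $Z'\subseteq Z$, then intersecting the chain with $Z'$ shows that $\hgt(Z')\le\hgt(Z)$.

\begin{lem}\label{lem:height}
Suppose that there is a chain from $A$ to $B$ of width at most $q$, and that $f(X)\ge q'$ for all
$X\in[A,B]$. Then $\hgt(B\setminus A)\le q-q'$. In particular, $\hgt(V)\le k$.
\end{lem}

\begin{proof}
Let $X$ be a member of the chain and let $W\subseteq B\setminus A$. Both $X\cup W$ and
$X\setminus W$ belong to $[A,B]$. By \eqref{eq:sub} and \eqref{eq:posi},
\begin{align*}
f(W\cap X)&\le f(W)+f(X)-f(X\cup W)\le f(W)+q-q',\\
f(W\setminus X)&\le f(W)+f(X)-f(X\setminus W)\le f(W)+q-q'.
\end{align*}
So the sets $X\setminus A$ form a chain as required in Definition~\ref{defn:height}.
\end{proof}

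Let $\alpha:=2^4$ and $\beta:=2^{14}$. We fix a set $Z\subseteq V$ that maximizes
\[
\frac{|Z|+1}{\alpha^{f(Z)}\,\beta^{\hgt(Z)}},
\]
and we put
\[
n:=|Z|+1,\qquad b:=f(Z),\qquad h:=\hgt(Z),\qquad m:=\lfloor n/16\rfloor .
\]
By the choice of $Z$, every $W\subseteq V$ satisfies
\begin{equation}\label{eq:extremal}
|W|+1\le n\,\alpha^{f(W)-b}\,\beta^{\hgt(W)-h}.
\end{equation}
Taking $W=V$ gives $n\ge|V|\beta^{-k}\ge16$, so $m\ge1$. We call a subset of $Z$ \emph{large} if it
has at least $m$ elements.

\begin{lem}\label{lem:large}
Every large set $W$ satisfies $f(W)\ge b$. Moreover, the following hold for every $D\subseteq Z$
with $f(D)=b$ and every $X\subseteq V$.
\begin{enumerate}
\item If $X\cap D$ is large, then $f(X\cup D)\le f(X)$.
\item If $D\setminus X$ is large, then $f(X\setminus D)\le f(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\subseteq Z$ with $f(W)\le b-1$. Since $\hgt(W)\le h$, inequality \eqref{eq:extremal} gives
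$|W|+1\le n/16$, and so $W$ is not large. Statements (1) and (2) now follow from \eqref{eq:sub} and
\eqref{eq:posi}, respectively.
\end{proof}

\subsection{Chains in the Extremal Set}
We first show that a chain inside $Z$ is short if it stays in a narrow range of values. The reason
is that it sweeps sets of small height, and these are small by \eqref{eq:extremal}.

\begin{lem}\label{lem:short}
Let $A\subseteq B\subseteq D\subseteq Z$ with $f(D)=b$, and let $q$ and $x$ be integers. Suppose that
there is a chain from $A$ to $B$ of width at most $b+q$, and that every $U\in[A,B]$ satisfies
\[
f(U)\ge b+x\quad\text{and}\quad f(U)\ge f(D\setminus U).
\]
Then $|B\setminus A|+1\le 2n\,\alpha^{2x}\beta^{q-x-h}$.
\end{lem}

\begin{proof}
The hypotheses cannot hold if $x>q$. We may therefore fix $q$ and use downward induction on $x$. Let
$t:=n\alpha^{2x}\beta^{q-x-h}$. The bound of the lemma for $x+1$ is $2t\alpha^2/\beta=t/32$. If
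$f(U)\ge b+x+1$ for all $U\in[A,B]$, then we are done by induction.

Otherwise the minimum of $f$ on $[A,B]$ is $b+x$. Let $A'$ be the smallest minimizer and $B'$ the
largest one; they exist by Lemma~\ref{lem:project}. Let $W:=B'\setminus A'$. The sets $B'$ and
$D\setminus A'$ have intersection $W$ and union $D$. Hence
\[
f(W)\le f(B')+f(D\setminus A')-b\le f(B')+f(A')-b=b+2x.
\]
By Lemmas~\ref{lem:project} and~\ref{lem:height}, we have $\hgt(W)\le q-x$. So \eqref{eq:extremal}
gives $|W|+1\le t$.

Suppose that $A'\ne A$. By Lemma~\ref{lem:project}, there is a chain from $A$ to $A'$ of width at
most $b+q$. Let $A''$ be its last member different from $A'$. Every set in $[A,A'']$ is a proper
subset of $A'$, and thus has value at least $b+x+1$. The induction hypothesis for $A$ and $A''$
gives
\[
|A'\setminus A|=|A''\setminus A|+1\le t/32 .
\]
The bound $|A'\setminus A|\le t/32$ also holds if $A'=A$. The same argument, with the first member
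different from $B'$ in a chain from $B'$ to $B$, gives $|B\setminus B'|\le t/32$. Altogether
$|B\setminus A|+1\le t+t/16\le 2t$.
\end{proof}

For $U\subseteq D\subseteq Z$, let
\[
g_D(U):=\max\{f(U),f(D\setminus U)\}.
\]

\begin{lem}\label{lem:peak}
Let $D\subseteq Z$ with $f(D)=b$. Let $U_0\subset U_1\subset\cdots\subset U_m$ be a chain of $m+1$
distinct subsets of $D$ such that $U_0$ and $D\setminus U_m$ are large.
\begin{enumerate}
\item There is an $i$ with $g_D(U_i)\ge b+h$.
\item If $g_D(U_i)\le b+h$ for all $i$, then some $P\in[U_0,U_m]$ satisfies
$f(P)=f(D\setminus P)=b$.
\end{enumerate}
\end{lem}

\begin{proof}
For $U\subseteq D$, let $\delta(U):=f(U)-f(D\setminus U)$. If $U\subseteq U'\subseteq D$, then
\eqref{eq:posi} gives
\[
f(U')+f(D\setminus U)\ge f(U)+f(D\setminus U'),
\]
that is, $\delta(U)\le\delta(U')$. The hypotheses and conclusions are unchanged if we complement the
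chain in $D$ and reverse it, and complementation changes the sign of $\delta$. So we may assume that
$\delta(U_i)\ge0$ for at least half of the $m+1$ indices. Let $j$ be the least such index. Then
\begin{equation}\label{eq:long}
|U_m\setminus U_j|+1\ge\frac{m+1}{2}>\frac{n}{32}.
\end{equation}
By the monotonicity of $\delta$ and Lemma~\ref{lem:large}, every $U\in[U_j,U_m]$ satisfies
\begin{equation}\label{eq:order}
f(U)\ge f(D\setminus U)\ge b.
\end{equation}

If (1) fails, then Lemma~\ref{lem:short} applies to $U_j$ and $U_m$ with $q=h-1$ and $x=0$. It gives
$|U_m\setminus U_j|+1\le2n/\beta$, contradicting \eqref{eq:long}.

Now assume the hypothesis of (2). If $f(U)\ge b+1$ for all $U\in[U_j,U_m]$, then
Lemma~\ref{lem:short} applies with $q=h$ and $x=1$. It gives
$|U_m\setminus U_j|+1\le 2n\alpha^2/\beta=n/32$, again contradicting \eqref{eq:long}. So some
$P\in[U_j,U_m]$ has $f(P)=b$, and $f(D\setminus P)=b$ by \eqref{eq:order}.
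\end{proof}

We use the second part of Lemma~\ref{lem:peak} to split $Z$. The last statement below says that $Z$
can be inserted as one block into a layout, at a cost determined by a single cut.

\begin{lem}\label{lem:split}
There are sets $\emptyset=P_0\subset P_1\subset P_2\subset P_3\subset P_4=Z$ with the following
properties, where $Z_i:=P_{i+1}\setminus P_i$ for $0\le i\le3$.
\begin{enumerate}
\item $|Z_0|\ge4m-1$, and $|Z_i|\ge3m$ for $1\le i\le3$.
\item $f(P_i)=f(Z\setminus P_i)=b$ for $1\le i\le3$, and $f(Z_i)=b$ for $0\le i\le3$.
\item Let $1\le i\le 3$, let $Q\in\{P_i,Z\setminus P_i\}$, and let $Y\subseteq V\setminus Z$. Then
there is a chain from $Y$ to $Y\cup Z$ of width at most $f(Y\cup Q)+h$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a chain $S_0\subset S_1\subset\cdots\subset S_{n-1}=Z$ as in Definition~\ref{defn:height}, with
$|S_j|=j$. The case $W=Z$ of that definition shows that $g_Z(S_j)\le b+h$ for all $j$. For
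$1\le i\le3$, let
\[
A_i:=S_{4im-1}\quad\text{and}\quad B_i:=S_{(4i+1)m-1}.
\]
Since $|Z|\ge16m-1$, the sets $A_i$ and $Z\setminus B_i$ are large. By Lemma~\ref{lem:peak}(2),
there is a set $P_i\in[A_i,B_i]$ with $f(P_i)=f(Z\setminus P_i)=b$. Statement (1) follows from the
sizes of $A_i$ and $B_i$.

We have $Z_0=P_1$ and $Z_3=Z\setminus P_3$. For $i\in\{1,2\}$, inequality \eqref{eq:sub} gives
$f(Z_i)\le f(P_{i+1})+f(Z\setminus P_i)-f(Z)=b$, and equality holds because $Z_i$ is large. This
proves (2).

For (3), we first find a chain from $\emptyset$ to $Z$ that contains $Q$ and whose members $U$
satisfy $g_Z(U)\le b+h$. Let $U\in[A_i,B_i]$. The sets $U\cap P_i$ and $U\cup P_i$ are large, so
their values are at least $b$. Their values sum to at most $f(U)+b$, so each is at most $f(U)$. The
same argument applies to $Z\setminus U$ and $Z\setminus P_i$. Hence
\[
g_Z(U\cap P_i)\le g_Z(U)\quad\text{and}\quad g_Z(U\cup P_i)\le g_Z(U).
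\]
Replace the part of the chain $(S_j)$ from $A_i$ to $B_i$ by its intersections with $P_i$, followed
by its unions with $P_i$. This gives the desired chain if $Q=P_i$. If $Q=Z\setminus P_i$, complement
it in $Z$ and reverse it.

Let $U$ be a member of this chain. If $Q\subseteq U$, then \eqref{eq:sub} applied to $Y\cup Q$ and
$U$ gives
\[
f(Y\cup U)\le f(Y\cup Q)+f(U)-f(Q)\le f(Y\cup Q)+h .
\]
If $U\subseteq Q$, then \eqref{eq:posi} applied to $Y\cup Q$ and $Z\setminus U$ gives
\[
f(Y\cup U)\le f(Y\cup Q)+f(Z\setminus U)-f(Z\setminus Q)\le f(Y\cup Q)+h .
\]
So the sets $Y\cup U$ form the chain required in (3).
\end{proof}

\subsection{Rebuilding a Layout}
It remains to find, in a given $Z_0$-chain, a position that leaves enough room to insert $Z$. The
first part of Lemma~\ref{lem:peak} provides it.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Let $P_i$ and $Z_i$ be as in Lemma~\ref{lem:split}, and let $T:=Z_0$. Then $|T|\ge4m-1\ge3$. If
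$W\subseteq T$ and $4|W|\ge|T|-1\ge4m-2$, then $|W|\ge m$, and so $f(W)\ge b=f(T)$. Thus $T$ is
solid.

Let $X_0\subseteq\cdots\subseteq X_r$ be a $T$-chain of width $w$. We construct a chain from
$\emptyset$ to $V$ of width at most $w$, which shows that $w\ge k$.

For $i\in\{1,2,3\}$, let $s_i$ be the first index $s$ for which $X_s\cap Z_i$ is large, and let $t_i$
be the last index $s$ for which $Z_i\setminus X_s$ is large. Choose $i\in\{1,2,3\}$ with $s_i$
minimum. Name the other two indices $j$ and $\ell$ so that $t_j\ge t_\ell$.

The elements of $Z_\ell$ are added one at a time, and $|Z_\ell|\ge3m$. So the sets $X_s\cap Z_\ell$
of sizes $m,m+1,\ldots,2m$ form a chain to which Lemma~\ref{lem:peak} applies with $D=Z_\ell$. By its
first part, there is an index $\tau$ with $s_\ell\le\tau\le t_\ell$ such that $X:=X_\tau$ satisfies
\[
f(X\cap Z_\ell)\ge b+h\quad\text{or}\quad f(Z_\ell\setminus X)\ge b+h.
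\]
Let $X':=X\cup Z_\ell$ in the first case, and $X':=X\setminus Z_\ell$ otherwise. Since
$f(Z_\ell)=b$, inequality \eqref{eq:sub} or \eqref{eq:posi}, respectively, gives
\[
f(X')\le f(X)-h\le w-h .
\]
Since $s_i\le s_\ell\le\tau\le t_\ell\le t_j$, both $X'\cap Z_i=X\cap Z_i$ and
$Z_j\setminus X'=Z_j\setminus X$ are large.

One of $P_2$ and $P_3$ separates $Z_i$ from $Z_j$. Let $Q$ be this set or its complement in $Z$,
whichever contains $Z_i$, and let $Y:=X\setminus Z$. As $X'\cap Q$ is large,
Lemma~\ref{lem:large}(1) gives $f(X'\cup Q)\le f(X')$. The set $(Z\setminus Q)\setminus(X'\cup Q)$
contains $Z_j\setminus X'$, so it is large. Lemma~\ref{lem:large}(2) with $D=Z\setminus Q$ now gives
\[
f(Y\cup Q)=f\big((X'\cup Q)\setminus(Z\setminus Q)\big)\le f(X'\cup Q)\le w-h .
\]
By Lemma~\ref{lem:split}(3), there is a chain from $Y$ to $Y\cup Z$ of width at most $w$.

For $s\le\tau$, the set $Z\setminus X_s$ is large, and so $f(X_s\setminus Z)\le w$ by
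Lemma~\ref{lem:large}(2). For $s\ge\tau$, the set $X_s\cap Z$ is large, and so $f(X_s\cup Z)\le w$ by
Lemma~\ref{lem:large}(1). Because $T\subseteq Z$, the sequences
\[
X_0\setminus Z,\ldots,X_\tau\setminus Z\qquad\text{and}\qquad X_\tau\cup Z,\ldots,X_r\cup Z
\]
are chains from $\emptyset$ to $Y$ and from $Y\cup Z$ to $V$. Concatenating the three chains
completes the proof.
\end{proof}

\section{Obstructions for Linear Rank-Width}\label{sec:lrw}

We now prove Theorem~\ref{thm:main}. Only two properties of pivot-minors are needed. We isolate them
first, since matroid minors have them as well.

\subsection{Removing an Element}

\begin{defn}\label{defn:reduction}
Let $f$ be a connectivity function on $V$ and let $e\in V$. A \emph{reduction of $f$ at $e$} is a
pair $(f_1,f_2)$ of connectivity functions on $V-e$ such that, for all $X,Y\subseteq V-e$,
\begin{enumerate}
\item[(R1)] $f_i(X)+f(Y+e)\ge f_i(X\cap Y)+f((X\cup Y)+e)$ for $i\in\{1,2\}$,
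\item[(R2)] $f_1(X)+f_2(Y)\ge f(X\cap Y)+f((X\cup Y)+e)-1$.
\end{enumerate}
Its \emph{width} is the larger of the linear widths of $f_1$ and $f_2$.
\end{defn}

\begin{thm}\label{thm:abstract}
Let $p\ge0$ be an integer and let $f$ be a connectivity function on $V$ of linear width larger than
$p$. If $f$ has a reduction of width at most $p$ at every element of $V$, then $|V|<2^{14p+18}$.
\end{thm}

The proof combines Theorem~\ref{thm:merge} with the next lemma.

\begin{lem}\label{lem:solid}
Let $T$ be a solid set of $f$ and let $e\in T$. If $f$ has a reduction $(f_1,f_2)$ at $e$ of width at
most $p$, then $f$ has a $T$-chain of width at most $p$.
\end{lem}

\begin{proof}
Let $b:=f(T)$ and $T':=T-e$. Call a set \emph{$i$-thin} if it is contained in some $S\subseteq T'$
with $f_i(S)<b$. We claim that for some $i\in\{1,2\}$, the set $T'$ is not a union of two $i$-thin
sets.

Otherwise we can write $T'=S_1\cup S_1'=S_2\cup S_2'$ with $f_i(S_i)<b$ and $f_i(S_i')<b$ for both
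$i$. One of the four intersections, say $S_1\cap S_2$, has at least $|T'|/4$ elements. Since $T$ is
solid, (R2) gives
\[
2b-2\ge f_1(S_1)+f_2(S_2)\ge f(S_1\cap S_2)+f((S_1\cup S_2)+e)-1\ge2b-1,
\]
which is impossible. Fix $i$ as in the claim. In particular, $T'$ itself is not $i$-thin.

Let $X_0\subseteq\cdots\subseteq X_r$ be a chain from $\emptyset$ to $V-e$ of width at most $p$ for
$f_i$. Let $t$ be the last index for which $T'\setminus X_t$ is not $i$-thin. By (R1) with $Y=T'$,
every $X\subseteq V-e$ for which $X\cap T'$ is not $i$-thin satisfies
\begin{equation}\label{eq:lift}
f(X\cup T)\le f_i(X)+b-f_i(X\cap T')\le f_i(X).
\end{equation}
For $s>t$, the set $T'\setminus X_s$ is $i$-thin, so $X_s\cap T'$ is not. Hence $f(X_s\cup T)\le p$
by \eqref{eq:lift}. For $s\le t$, the set $T'\setminus X_s$ is not $i$-thin. Applying
\eqref{eq:lift} to $(V-e)\setminus X_s$ and using symmetry, we get $f(X_s\setminus T)\le p$.

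If $t=r$, then $X_t\cup T=V$. If $t<r$, then $T'\setminus X_{t+1}\ne T'\setminus X_t$, so the element
added at this step lies in $T$ and $X_t\cup T=X_{t+1}\cup T$. In both cases $f(X_t\cup T)\le p$.
Therefore
\[
X_0\setminus T,\ \ldots,\ X_t\setminus T,\ X_t\cup T,\ \ldots,\ X_r\cup T
\]
is a $T$-chain of width at most $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Take any $e\in V$ and a reduction $(f_1,f_2)$ at $e$ of width at most $p$. By (R2) with
$X=Y=\emptyset$, we have $f(\{e\})\le1$. By (R1) with $Y=\emptyset$, it follows that
$f(X+e)\le f_1(X)+1$ for all $X\subseteq V-e$. Placing $e$ first in an optimal layout of $f_1$, we
see that $f$ has linear width exactly $p+1$.

Suppose that $|V|\ge2^{14p+18}=2^{14(p+1)+4}$. By Theorem~\ref{thm:merge}, there is a solid set $T$
such that every $T$-chain has width at least $p+1$. This contradicts Lemma~\ref{lem:solid}.
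\end{proof}

\subsection{Pivot-Minors as Reductions}
Inequalities of the following kind appear in~\cite{Oum05} for graphs and in~\cite{KanteR13} for
$\sigma$-symmetric $\bF^*$-graphs. We prove the form that we need.

\begin{lem}\label{lem:graph-reduction}
Let $v$ and $w$ be adjacent vertices of a $\sigma$-symmetric $\bF^*$-graph $G$. Then
$f_1:=\cutrk_{G\setminus v}$ and $f_2:=\cutrk_{(G\wedge vw)\setminus v}$ form a reduction of
$f:=\cutrk_G$ at $v$.
\end{lem}

\begin{proof}
Let $M:=M_G$, and write $\ov X:=(V_G-v)\setminus X$ for $X\subseteq V_G-v$. Inequality
\eqref{eq:rank} for $M[X,\ov X]$ and $M[Y+v,\ov Y]$ is exactly (R1) for $f_1$. By
Lemma~\ref{lem:pivot}, the same argument applied to $G\wedge vw$ gives (R1) for $f_2$.

For (R2), we claim that
\begin{equation}\label{eq:schur}
f_2(Y)=\rk M[Y+v,\ov Y+v]-1 .
\end{equation}
Both sides are unchanged when $Y$ is replaced by $\ov Y$, so we may assume that $w\in Y$. In
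$M[Y+v,\ov Y+v]$, use the nonzero entry $M[w,v]$ to clear the column $v$. Since $M[v,v]=0$, the right
side of \eqref{eq:schur} is the dimension of the span of the vectors
\[
M[v,\ov Y]\qquad\text{and}\qquad
u_s:=M[s,\ov Y]-\frac{M[s,v]}{M[w,v]}\,M[w,\ov Y]\quad(s\in Y-w).
\]
In $M_{G\wedge vw}[Y,\ov Y]$, the row $w$ is a nonzero multiple of $M[v,\ov Y]$, and each other row
$s$ differs from $u_s$ by a multiple of $M[v,\ov Y]$. These rows have the same span, which proves
\eqref{eq:schur}. Now \eqref{eq:rank} gives
\begin{align*}
f_1(X)+f_2(Y)+1&=\rk M[X,\ov X]+\rk M[Y+v,\ov Y+v]\\
&\ge\rk M[X\cap Y,(\ov X\cup\ov Y)+v]+\rk M[(X\cup Y)+v,\ov X\cap\ov Y]\\
&=f(X\cap Y)+f((X\cup Y)+v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a pivot-minor obstruction for linear rank-width at most $p$. Deleting an isolated vertex
does not change the linear rank-width, so every vertex $v$ of $G$ has a neighbor $w$. Both
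$G\setminus v$ and $(G\wedge vw)\setminus v$ are proper pivot-minors of $G$. By
Lemma~\ref{lem:graph-reduction}, the function $\cutrk_G$ has a reduction of width at most $p$ at
every vertex, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\section{Obstructions for Path-Width of Matroids and Graphs}\label{sec:matroid}

Our matroid terminology follows Oxley~\cite{Oxley11}. For a matroid $\cM$ with ground set $E$ and
rank function $r$, let
\[
\lambda_\cM(X):=r(X)+r(E\setminus X)-r(E).
\]
This is a connectivity function, and $\lambda_{\cM^*}=\lambda_\cM$. Its linear width is the
\emph{path-width} $\pwd(\cM)$, which does not increase under taking minors. This is the convention
of~\cite{Kashyap08,KKKO23}; the one in~\cite{KK14} is larger by one.

\subsection{Matroids}
In the next lemma, (R2) is the Bixby--Coullard inequality (see~\cite{Oxley11}).

\begin{lem}\label{lem:matroid-reduction}
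For every element $e$ of a matroid $\cM$, the pair $(\lambda_{\cM\setminus e},\lambda_{\cM/e})$ is a
reduction of $\lambda_\cM$ at $e$.
\end{lem}

\begin{proof}
Write $\ov X:=(E-e)\setminus X$ for $X\subseteq E-e$. Then
\begin{align*}
\lambda_{\cM\setminus e}(X)&=r(X)+r(\ov X)-r(E-e),\\
\lambda_{\cM/e}(Y)&=r(Y+e)+r(\ov Y+e)-r(E)-r(\{e\}).
\end{align*}
Adding the submodular inequalities of $r$ for the pairs $(X,Y+e)$ and $(\ov X,\ov Y)$ gives (R1) for
$\cM\setminus e$. By duality, (R1) holds for $\cM/e$. Adding those for the pairs $(X,Y+e)$ and
$(\ov X,\ov Y+e)$ gives
\begin{multline*}
\lambda_{\cM\setminus e}(X)+\lambda_{\cM/e}(Y)\\
\ge\lambda_\cM(X\cap Y)+\lambda_\cM((X\cup Y)+e)+r(E)-r(E-e)-r(\{e\}).
\end{multline*}
This implies (R2), since $r(E)\ge r(E-e)$ and $r(\{e\})\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
If $\cM$ is a minor obstruction for path-width at most $p$, then $\cM\setminus e$ and $\cM/e$ have
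path-width at most $p$ for every element $e$. Apply Lemma~\ref{lem:matroid-reduction} and
Theorem~\ref{thm:abstract}.
\end{proof}

\subsection{Graphs}
We write $\pwd(G)$ for the usual path-width of a graph $G$, and $\cM(G)$ for its cycle matroid. For a
nonempty simple graph $G$, let $\widehat G$ be the multigraph obtained by adding a new vertex, the
\emph{apex}, adjacent to all other vertices, and then doubling every edge.

\begin{prop}[Kashyap~\cite{Kashyap08}]\label{prop:kashyap}
For every nonempty simple graph $G$, we have $\pwd(\cM(\widehat G))=\pwd(G)+1$.
\end{prop}

\begin{lem}\label{lem:transfer}
Let $G$ be a minor obstruction for graphs of path-width at most $p$. Then some graphic matroid with
at least $|E_G|$ elements is a minor obstruction for matroids of path-width at most $p+1$.
\end{lem}

\begin{proof}
The graph $G$ is simple, and $\pwd(\cM(\widehat G))>p+1$ by Proposition~\ref{prop:kashyap}. Let $\cN$
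be a minimal minor of $\cM(\widehat G)$ with $\pwd(\cN)>p+1$. It is an obstruction, and it remains to
bound its size from below.

Deleting a loop does not change the path-width, so $\cN$ has no loops. Suppose that $\cN$ has three
parallel elements $e_1,e_2,e_3$. Take an optimal layout of $\cN\setminus e_3$, say with $e_1$ before
$e_2$, and insert $e_3$ directly after $e_1$. The side of a cut that contains $e_3$ also contains
$e_1$ or $e_2$, so the width is unchanged. This contradicts the minimality of $\cN$.

We have $\cN=\cM(K)$, where $K$ is obtained from $\widehat G$ by deleting and contracting edges. By
the previous paragraph, $K$ is loopless and has at most two edges between any two vertices. Let $x$
be the vertex of $K$ that corresponds to the apex, and let $H$ be the simple graph underlying
$K\setminus x$. Then $H$ is a nonempty minor of $G$, and $K$ is isomorphic to a subgraph of
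$\widehat H$. By Proposition~\ref{prop:kashyap},
\[
\pwd(H)+1=\pwd(\cM(\widehat H))\ge\pwd(\cN)>p+1 .
\]
Since $G$ is an obstruction, $H$ is isomorphic to $G$. Hence $|E_\cN|=|E_K|\ge|E_H|=|E_G|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $G$ be an obstruction. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:matroid}, we have
$|E_G|<2^{14(p+1)+18}=2^{14p+32}$. Since $G$ is connected, $|V_G|\le|E_G|+1$.
\end{proof}

\subsection{Lower Bounds}
Takahashi, Ueno, and Kajitani~\cite{TUK94} showed that for every $p\ge0$, some tree with
$(5\cdot3^p-1)/2$ vertices is a minor obstruction for graphs of path-width at most $p$. We transfer
this example to the other settings. The passage from matroids to bipartite graphs is the one used
in~\cite{Oum05} for the binary field and in~\cite{KK14} for skew-symmetric matrices.

\begin{prop}\label{prop:lower}
Let $p\ge1$. Some graphic matroid with at least $3^{p-1}$ elements is a minor obstruction for
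path-width at most $p$. For every field $\bF$ and every sesqui-morphism $\sigma$ on $\bF$, some
$\sigma$-symmetric $\bF^*$-graph with at least $3^{p-1}$ vertices is a pivot-minor obstruction for
linear rank-width at most $p$.
\end{prop}

\begin{proof}
The tree above for path-width at most $p-1$ has at least $3^{p-1}$ edges. Lemma~\ref{lem:transfer}
gives the required graphic matroid $\cN$.

Being graphic, $\cN$ has a representation $(I\ R)$ over $\bF$, where $R$ is an $(A,B)$-matrix for a
partition $(A,B)$ of the ground set. Let $G$ be the bipartite $\sigma$-symmetric $\bF^*$-graph with
bipartition $(A,B)$ and $M_G[A,B]=R$. We call such a graph a \emph{fundamental graph} of $\cN$. For
every $X\subseteq A\cup B$,
\[
\lambda_\cN(X)=\rk R[A\cap X,B\setminus X]+\rk R[A\setminus X,B\cap X]=\cutrk_G(X).
\]
By the formulas in Section~\ref{sec:prelim}, a pivot complementation at an edge $xy$ gives a
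bipartite graph in which $x$ and $y$ have changed sides. Up to nonzero scalings of a row and a
column, it replaces $R$ by the matrix obtained by exchanging $x$ and $y$ in the base $A$. So the
result is again a fundamental graph of $\cN$. Deleting a vertex of $A$ contracts the corresponding
element, and deleting a vertex of $B$ deletes it. Hence every proper pivot-minor of $G$ is a
fundamental graph of a proper minor of $\cN$, and has linear rank-width at most $p$. As $G$ has linear
rank-width $\pwd(\cN)>p$, it is an obstruction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The largest obstruction for width at most $p$ has size $2^{\Theta(p)}$ in each of the settings
considered here: linear rank-width under pivot-minors over any field, linear rank-width of graphs
under vertex-minors, path-width of matroids, and path-width of graphs. All four upper bounds come
from Theorem~\ref{thm:abstract}, which refers only to connectivity functions. In particular, the
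complete list of matroid obstructions for path-width at most $p$ can in principle be computed by
enumeration.

\medskip

Two questions remain open.
\begin{enumerate}
\item We have not determined the base of the exponential. Our bounds place it between $3$ and
$2^{14}$, and the latter was chosen to keep the arithmetic simple. Does every obstruction have size
$O(3^p)$?

\item Korhonen and Oum~\cite{KO26} proved that computing the branch-width of a connectivity function
given by an oracle is fixed-parameter tractable. Can a set as in Theorem~\ref{thm:merge} be found
efficiently, and does this lead to a similar algorithm for linear width?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AFP14}
I.~Adler, A.~M. Farley, and A.~Proskurowski.
Obstructions for linear rank-width at most 1.
\emph{Discrete Appl. Math.}, 168:3--13, 2014.

\bibitem{GGRW03}
J.~F. Geelen, A.~M.~H. Gerards, N.~Robertson, and G.~P. Whittle.
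On the excluded minors for the matroids of branch-width $k$.
\emph{J. Combin. Theory Ser. B}, 88:261--265, 2003.

\bibitem{GGW02}
J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle.
Branch-width and well-quasi-ordering in matroids and graphs.
\emph{J. Combin. Theory Ser. B}, 84:270--290, 2002.

\bibitem{JKO14}
J.~Jeong, O.~Kwon, and S.~Oum.
Excluded vertex-minors for graphs of linear rank-width at most $k$.
\emph{European J. Combin.}, 41:242--257, 2014.

\bibitem{Kal26}
A.~Kalampakas.
Finite tests and low-rank excluded minors for matroid path-width two.
arXiv:2611.01969, 2026.

\bibitem{KKKO23}
M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and S.~Oum.
Obstructions for matroids of path-width at most $k$ and graphs of linear rank-width at most $k$.
\emph{J. Combin. Theory Ser. B}, 160:15--35, 2023.

\bibitem{KK14}
M.~M. Kant\'e and O.~Kwon.
An upper bound on the size of obstructions for bounded linear rank-width.
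arXiv:1412.6201, 2014.

\bibitem{KK18}
M.~M. Kant\'e and O.~Kwon.
Linear rank-width of distance-hereditary graphs II. Vertex-minor obstructions.
\emph{European J. Combin.}, 74:110--139, 2018.

\bibitem{KanteR13}
M.~M. Kant\'e and M.~Rao.
The rank-width of edge-coloured graphs.
\emph{Theory Comput. Syst.}, 52:599--644, 2013.

\bibitem{Kashyap08}
N.~Kashyap.
Matroid pathwidth and code trellis complexity.
\emph{SIAM J. Discrete Math.}, 22:256--272, 2008.

\bibitem{KO26}
T.~Korhonen and S.~Oum.
Branch-width of connectivity functions is fixed-parameter tractable.
arXiv:2601.04756, 2026.

\bibitem{Lagergren98}
J.~Lagergren.
Upper bounds on the size of obstructions and intertwines.
\emph{J. Combin. Theory Ser. B}, 73:7--40, 1998.

\bibitem{Murota00}
K.~Murota.
\emph{Matrices and Matroids for Systems Analysis}.
Springer, 2000.

\bibitem{Nagamochi12}
H.~Nagamochi.
Linear layouts in submodular systems.
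In \emph{Algorithms and Computation (ISAAC 2012)}, Springer, 2012.

\bibitem{Oum05}
S.~Oum.
Rank-width and vertex-minors.
\emph{J. Combin. Theory Ser. B}, 95:79--100, 2005.

\bibitem{Oum08}
S.~Oum.
Rank-width and well-quasi-ordering.
\emph{SIAM J. Discrete Math.}, 22:666--682, 2008.

\bibitem{OumS06}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B}, 96:514--528, 2006.

\bibitem{Oxley11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{RS91}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
\emph{J. Combin. Theory Ser. B}, 52:153--190, 1991.

\bibitem{TUK94}
A.~Takahashi, S.~Ueno, and Y.~Kajitani.
Minimal acyclic forbidden minors for the family of graphs with bounded path-width.
\emph{Discrete Math.}, 127:293--304, 1994.

\end{thebibliography}

\end{document}
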